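# A rank-one proof of Chevalier's total positivity criteria for partial flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevalier proved that every reachable maximal rigid module in the category $\operatorname{Sub}Q_J$ of Geiss, Leclerc and Schröer gives a total positivity criterion for the corresponding partial flag variety. We prove this theorem by two short inductions, based on three identities between $2\times2$ matrices. No earlier positivity criterion is used. Neither are the Laurent phenomenon, any explicit mutation sequence, or the theorem that the coordinate ring is a cluster algebra.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a simple, simply connected complex algebraic group. Fix a maximal torus $H$, opposite maximal unipotent subgroups $N$ and $N^-$, and homomorphisms $\phi_i:SL_2\to G$ attached to the simple roots $\alpha_i$, $i\in I$. Put
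$$
x_i(t)=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
y_i(t)=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
X_i=x_i(\mathbb R_{>0}),\qquad Y_i=y_i(\mathbb R_{>0}).
$$
Let $W=\langle s_i\rangle$ be the Weyl group, with longest element $w_0$ of length $r$. Lusztig's totally positive part of $N$ is
$$N_{>0}=X_{j_1}\cdots X_{j_r},$$
where $(j_1,\dots,j_r)$ is any reduced word for $w_0$. This set does not depend on the word [Lu1, §2.7].

Fix $K\subsetneq I$ and put $J=I\setminus K$. Let $P$ be the parabolic subgroup generated by $HN^-$ and the $x_i(\mathbb C)$ with $i\in K$. Let $N_K\subset N$ be the unipotent radical of the opposite parabolic subgroup. By definition, $(P\backslash G)_{>0}$ is the image of $N_{>0}$ in $P\backslash G$ [Lu3, §1.5].

Throughout, $(i_1,\dots,i_r)$ is a reduced word for $w_0$ whose first $k$ letters form a reduced word for the longest element $w_0^K$ of $\langle s_i:i\in K\rangle$. For a complex number, "$>0$" means real and positive.

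When $G$ has type $A$, $D$ or $E$, let $\Lambda$ be the preprojective algebra of the same type. Denote its simple modules by $S_i$ and their injective hulls by $Q_i$. The category $\operatorname{Sub}Q_J$ consists of the submodules of finite direct sums of the $Q_j$, $j\in J$. Each finite-dimensional $\Lambda$-module $M$ defines a function $\varphi_M\in\mathbb C[N]$ by
$$
\varphi_M\big(x_{j_1}(t_1)\cdots x_{j_l}(t_l)\big)=\sum_{\mathbf a\in\mathbb N^l}\chi_{\mathbf a}(M)\,\frac{t_1^{a_1}\cdots t_l^{a_l}}{a_1!\cdots a_l!}.
$$
Here $\chi_{\mathbf a}(M)$ is the Euler characteristic of the variety of composition series of $M$ whose factors, from the bottom, are $S_{j_1}$ ($a_1$ times), …, $S_{j_l}$ ($a_l$ times).

Let $\mathcal E_i^\dagger M$ be the quotient of $M$ by the $S_i$-isotypic part of its socle. Put
$$
M_{-j}=Q_j\quad(j\in I),\qquad M_m=\mathcal E^\dagger_{i_1}\cdots\mathcal E^\dagger_{i_m}Q_{i_m}\quad(1\le m\le r).
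$$
Let $p(m,j)$ be the last position $p\le m$ with $i_p=j$, and put $p(m,j)=-j$ if there is none. The initial maximal rigid module of $\operatorname{Sub}Q_J$ [GLS2, §9.3] has the following decomposition into indecomposables:
$$
U=\bigoplus_{p\in E}M_p,\qquad
E=\{p(k,j):j\in I\}\ \cup\ \{p>k:\ i_p=i_q\text{ for some }q>p\}.
$$
This is the module $U^{(K)}_{\mathbf i}$ of [Ch, §8].

**Theorem 1** (Chevalier [Ch, Theorem 9.2]). *Let $G$ have type $A$, $D$ or $E$. Let $T$ be a maximal rigid module obtained from $U$ by a sequence of mutations in $\operatorname{Sub}Q_J$, and let $n\in N_K$. Then*
$$
Pn\in(P\backslash G)_{>0}\iff \varphi_Z(n)>0\ \text{ for every indecomposable summand } Z \text{ of } T.
$$

### 1.2. Previous work

Theorem 1 is the reachable case of [GLS3, Conjecture 19.2]. Before [Ch], such criteria were known for full flag varieties [BZ, FZ, BFZ] and for Grassmannians of type $A$ [Sc]. Related criteria for Richardson varieties come from the Chamber Ansatz and the twist map [MR, GL].

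Chevalier's is the only proof of Theorem 1 that I know in the literature. It rests on four substantial results:

1. the theorem of Fomin and Zelevinsky that certain minors give a bijection $N_{>0}\to\mathbb R_{>0}^r$ [FZ, Theorem 1.11];
2. the realization of those minors by a second family of modules $V_{\mathbf i}$ [GLS4, §9];
3. an explicit mutation algorithm leading from $V_{\mathbf i}$ to a module that has $U$ as a summand [GLS4, §13.1];
4. the theorem that $\mathbb C[N_K]$ equals the cluster algebra defined by $U$ [GLS4, §17], combined with the Laurent phenomenon.

### 1.3. What is new

We prove Theorem 1 without any of these four results, and without assuming the case of the full flag variety.

The key observation is that $U$ is already adapted to a parametrization of $(P\backslash G)_{>0}$, namely the one that starts at the opposite point $Pw_0$ and uses the $y_i$. Each inequality given by $U$ says that one more parameter is positive. So there is no need to mutate $U$ to another module, or to show that its functions separate points.

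The positivity argument consists of Lemma 2 and Theorem 3, and it works in every Dynkin type. From module theory we use only that the $\varphi_{M_p}$ are minors and that a mutation gives an exchange relation. As in [Ch], nothing is claimed about modules that are not reachable from $U$.

Rank-one moves like those below are standard in total positivity; see [Lu1], [FZ] and [GKL, §5]. Formula (7) is a form of Lusztig's theorem [Lu1, Theorem 8.7], for which he later gave an elementary proof [Lu2]. We reprove it here. The induction in Theorem 3 is a version of the Chamber Ansatz [BZ, MR] that keeps track only of signs.

## 2. Conventions

In Sections 2–4, $G$ may have any Dynkin type. Put
$$
h_i(t)=\phi_i\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
\dot s_i=\phi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
For $w\in W$, let $\dot w$ be the product of the $\dot s_i$ along any reduced word for $w$. Conjugation by $\dot w$ sends the root subgroup of $\alpha$ to that of $w\alpha$. We write $ws_i>w$ if $\ell(ws_i)>\ell(w)$, that is, if $w\alpha_i$ is a positive root.

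Let $H_{>0}$ be the group generated by the $h_i(t)$ with $t>0$. It is normalized by every $\dot w$, and it normalizes every set $X_i$ and $Y_i$. We work modulo the group
$$A=H_{>0}N^-\subset P.$$

Multiplying $2\times 2$ matrices gives three identities:
$$x_i(t)\,y_i(u)=h_i(c)\,y_i(uc)\,x_i(t/c),\qquad c=1+tu,\tag{1}$$
$$x_i(t)=y_i(1/t)\,h_i(t)\,\dot s_i\,y_i(1/t),\tag{2}$$
$$\dot s_i^{-1}y_i(-t)=\phi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix}=y_i(1/t)\,h_i(t)\,x_i(-1/t).\tag{3}$$
Each equality holds whenever its two sides are defined.

Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. We use the standard relation
$$x_i(-t)\,\dot w_0=\dot w_0\,y_{i^*}(t).\tag{4}$$
To check the sign, recall that $w\alpha_j=\alpha_i$ implies $x_i(t)\dot w=\dot w x_j(t)$ [Sp, 9.3.5]. Apply this to $w=w_0s_{i^*}$ and $j=i^*$, and use $x_j(-t)\dot s_j=\dot s_jy_j(t)$.

Let $\Delta^j$ be the highest matrix coefficient of the fundamental representation of weight $\varpi_j$. Thus $\Delta^j(yhx)=h^{\varpi_j}$ for $y\in N^-$, $h\in H$ and $x\in N$. Put
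$$D_j(g)=\Delta^j(g\,\dot w_0^{-1}).$$
In type $A$ this is the $j\times j$ minor in the upper right corner. For $a\in A$, let $a^{\varpi_j}>0$ be the value of $\varpi_j$ on the torus part of $a$. The definition gives
$$
D_j(agy)=a^{\varpi_j}D_j(g),\qquad D_j(\dot w_0)=1,\qquad D_i\big(\phi_i(b)\,\dot w_0\big)=b_{11}
\tag{5}
$$
for $a\in A$, $g\in G$, $y\in N^-$ and $b\in SL_2$. For $j\ne i$, the group $\phi_i(SL_2)$ fixes the highest weight covector, so
$$D_j(\dot s_ig)=D_j(g)\qquad(j\neq i).\tag{6}$$

## 3. A lemma

**Lemma 2.** *Let $w\in W$ and $i\in I$. Let $Y$ be a product of sets $Y_j$, where the empty product is $\{1\}$. Then*
$$
A\dot w\,Y X_i=
\begin{cases}
A\dot w\dot s_i\,Y_iY&\text{if } ws_i>w,\\
A\dot w\,Y&\text{if } ws_i<w.
\end{cases}
$$

*Proof.* We have $H_{>0}X_iY_j=H_{>0}Y_jX_i$ for every $j$. For $j\neq i$ the factors commute. For $j=i$ this follows from (1), because $(t,u)\mapsto(t/c,uc)$ preserves $tu$ and is therefore a bijection of $\mathbb R_{>0}^2$. Since $A\dot w=A\dot wH_{>0}$, we get
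$$A\dot w\,YX_i=A\dot w\,X_iY.$$

If $ws_i<w$, then $\dot wx_i(t)\dot w^{-1}\in N^-$, so $A\dot wX_i=A\dot w$.

If $ws_i>w$, then $\dot w\,y_i(1/t)h_i(t)\,\dot w^{-1}\in A$ for $t>0$. So (2) gives $A\dot wX_i=A\dot w\dot s_iY_i$. ∎

We apply the lemma letter by letter in two ways. First, let $(j_1,\dots,j_r)$ be any reduced word for $w_0$. Start from $w=e$ and write $N_{>0}=X_{j_r}\cdots X_{j_1}$. Every letter increases the length, so
$$A\,N_{>0}=A\dot w_0\,Y_{j_1}\cdots Y_{j_r}.\tag{7}$$

Second, start from any $w$, and write $N_{>0}$ using a reduced word that begins with a reduced word for $w^{-1}w_0$. These first letters raise $w$ to $w_0$, and the remaining letters leave it there. Hence
$$\dot w\,N_{>0}\subset A\dot w_0N^-\qquad\text{for every }w\in W.\tag{8}$$

## 4. The criterion in terms of minors

For $0\le m\le r$, put $v_m=s_{i_m}\cdots s_{i_1}$. Thus $v_0=e$, $v_k=w_0^K$ and $v_r=w_0$. For $n\in N$, put
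$$f_{m,j}(n)=D_j(\dot v_m\,n).$$
In the notation of [FZ] and [Ch], this is the generalized minor $\Delta_{s_{i_1}\cdots s_{i_m}\varpi_j,\;w_0\varpi_j}(n)$.

**Theorem 3.** *For $n\in N$, the following are equivalent:*

- (a) $n\in P\,N_{>0}$;
- (b) $f_{m,j}(n)>0$ *for all* $k\le m\le r$ *and* $j\in I$;
- (c) $f_{m-1,\,i_m}(n)>0$ *for all* $k<m\le r$.

*Proof.* **(a) ⇒ (b).** Write $n=zx$ with $z\in P$ and $x\in N_{>0}$. Then $z\in N\cap P$. This group is generated by the root subgroups of the positive roots that $v_k=w_0^K$ makes negative.

For $m\ge k$, the element $v_m$ also makes these roots negative, because it has a reduced word ending in one for $v_k$. So $\dot v_mz\dot v_m^{-1}\in N^-$, and (8) gives
$$\dot v_mn\in N^-\dot v_mx\subset A\dot w_0N^-.$$
By (5), every $D_j$ is positive on this set.

**(b) ⇒ (c)** is immediate.

**(c) ⇒ (a).** We show by descending induction on $m=r,\dots,k$ that
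$$\dot v_m\,n\in A\dot w_0\,Y_{i_{m+1}^*}\cdots Y_{i_r^*}.\tag{9}$$
For $m=r$ this holds because $\dot w_0n\in N^-\dot w_0$.

Assume (9) for some $m>k$, and put $i=i_m$. The reflection $s_i$ permutes the negative roots other than $-\alpha_i$, so $A=(A\cap\dot s_iA\dot s_i^{-1})\,y_i(\mathbb C)$. We can therefore write
$$
\dot v_mn=(\dot s_i\,a\,\dot s_i^{-1})\,y_i(-t)\,\dot w_0\,y
$$
with $a\in A$, $t\in\mathbb C$ and $y\in Y_{i_{m+1}^*}\cdots Y_{i_r^*}$. Since $\dot v_m=\dot s_i\dot v_{m-1}$, the first equality in (3) gives
$$
\dot v_{m-1}n=a\;\phi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix}\dot w_0\,y .
$$
By (5), $f_{m-1,i}(n)=a^{\varpi_i}\,t$. So (c) forces $t>0$. The second equality in (3), followed by (4), now gives
$$
\dot v_{m-1}n\in A\,x_i(-1/t)\,\dot w_0\,y=A\dot w_0\,y_{i^*}(1/t)\,y .
$$
This is (9) for $m-1$.

Finally, take $m=k$ in (9). We have $\dot v_k\in P$ and $A\subset P$. For $i\in K$, relation (4) gives $P\dot w_0Y_{i^*}=P\dot w_0$. As $i_1,\dots,i_k\in K$, it follows that
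$$
n\in P\dot w_0\,Y_{i_{k+1}^*}\cdots Y_{i_r^*}
=P\dot w_0\,Y_{i_1^*}\cdots Y_{i_r^*}
=P\,N_{>0}.
$$
The last equality is (7) for the reduced word $(i_1^*,\dots,i_r^*)$. ∎

## 5. Proof of Theorem 1

To pass from minors to modules we use two identities of Geiss, Leclerc and Schröer. Neither concerns total positivity.

**(F1)** [GLS2, §6.2] We have $\varphi_{Q_j}=f_{0,j}$ for $j\in I$, and $\varphi_{M_m}=f_{m,i_m}$ for $1\le m\le r$.

**(F2)** [GLS1; GLS2, §§7–9] Suppose that a mutation in $\operatorname{Sub}Q_J$ replaces $R\oplus Z$ by $R\oplus Z'$. Then $\varphi_Z\varphi_{Z'}$ is a sum of two monomials, each with coefficient $1$, in the functions of the indecomposable summands of $R$.

**The initial module.** By (6), $f_{m,j}=f_{m-1,j}$ unless $j=i_m$. So (F1) gives
$$f_{m,j}=\varphi_{M_{p(m,j)}}\qquad(0\le m\le r,\ j\in I).$$

Every $\varphi_{M_p}$ with $p\in E$ occurs in list (b) of Theorem 3. Indeed, it is either some $f_{k,j}$, or $f_{p,i_p}$ with $p>k$.

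Every function in list (c) is some $\varphi_{M_p}$ with $p\in E$. Indeed, let $m>k$ and $p=p(m-1,i_m)$. If $p>k$, then the letter $i_p$ recurs at position $m$. Otherwise $p=p(k,i_m)$.

So the positivity of all the $\varphi_{M_p}(n)$, $p\in E$, follows from (b) and implies (c). Theorem 3 therefore proves Theorem 1 for $T=U$.

**Mutation.** In the situation of (F2), suppose that the functions of all indecomposable summands of $R$ are positive at $n$. Then $\varphi_Z(n)\varphi_{Z'}(n)>0$, so $\varphi_Z(n)>0$ if and only if $\varphi_{Z'}(n)>0$. Thus a mutation does not change the set defined by the inequalities. Theorem 1 follows for every $T$ reachable from $U$. ∎

## 6. Two remarks

**The formula for $\varphi_{M_m}$.** Since signs matter here, we recall how the second half of (F1) follows from the first. For $0\neq f\in\mathbb C[N]$, let $L_if\in\mathbb C[N]$ be the leading coefficient of $f(x_i(t)n)$ as a polynomial in $t$.

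Let $d$ be the multiplicity of $S_i$ in the socle of $M$. A composition series of $M$ begins with at most $d$ factors $S_i$. One that begins with $d$ such factors consists of a full flag in $\mathbb C^d$ and a composition series of $\mathcal E_i^\dagger M$. The variety of these flags has Euler characteristic $d!$. So $\varphi_M(x_i(t)n)$ has degree at most $d$, and its coefficient of $t^d$ is $\varphi_{\mathcal E_i^\dagger M}(n)$. By induction on dimension no $\varphi_M$ is zero, and hence $L_i\varphi_M=\varphi_{\mathcal E_i^\dagger M}$.

If $ws_i>w$, then (2) and (5) give, for some integer $e$ and all $t>0$,
$$D_j(\dot w\,x_i(t)\,n)=t^{e}\,D_j(\dot w\dot s_i\,y_i(1/t)\,n).$$
Letting $t\to\infty$ shows that $L_i$ sends $D_j(\dot w\,\cdot)$ to $D_j(\dot w\dot s_i\,\cdot)$, which is nonzero by (8). Applying $L_{i_m},\dots,L_{i_1}$ in turn to $\varphi_{Q_{i_m}}=D_{i_m}|_N$ gives $\varphi_{M_m}=f_{m,i_m}$.

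**An example.** Take $G=SL_4$, $K=\{2\}$ and the word $(2,1,3,2,1,3)$. List (c) consists of the minors
$$\Delta_{1,4},\quad\Delta_{123,234},\quad\Delta_{13,34},\quad\Delta_{3,4},\quad\Delta_{134,234}.$$
On $N_K=\{n\in N:n_{23}=0\}$ they equal
$$
n_{14},\qquad n_{14}-n_{13}n_{34}-n_{12}n_{24},\qquad n_{13}n_{34}-n_{14},\qquad n_{34},\qquad n_{12}.
$$
These are the five functions found in [Ch, §10.1].
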